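\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Fastest Projective Measurement of a Solid-State Qubit through a Noisy Ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the fastest way to measure a qubit through a two-level ancilla that is permanently coupled to it and suffers white dephasing noise. The least mean time needed for a small error $\varepsilon$ is asymptotically $\ln(1/\varepsilon)/\Gamma$. We obtain $\Gamma$ exactly, as a single integral, for every noise strength and every control rate. No use of feedback, quantum memory or error correction in the detector can exceed this rate. The scheme that attains it is explicit, is projective, and causes no decoherence while it is off. It is faster than the best repetition of Ramsey rounds at all noise strengths, by a factor that tends to $1.38$ for weak noise and to $2.3$ for strong noise. The same calculation gives the regularized relative entropy of two qubit dephasing channels with arbitrary phases and partial visibilities.
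\end{abstract}
\maketitle

Quantum computers need measurements that are both fast and very reliable. The signal of a solid-state qubit is often too weak to be detected directly, so it is first copied to an ancilla whose signal is larger \cite{TLO,Jiang}.

An ancilla with a large signal also couples strongly to its environment. Tian, Lloyd and Orlando \cite{TLO} showed how to keep this noise away from a flux qubit. Their ancilla, an rf SQUID, rests in its ground state until a selective pulse flips it for one of the two qubit states. The noise is then harmless during computation, but it still limits the measurement. Off-resonant transitions call for a long pulse and dephasing calls for a short one, so a single pulse cannot make the error arbitrarily small.

The established remedy is to repeat the transfer and to stop when the evidence suffices \cite{Hume,Jiang,DAnjou16,DAnjou21}. Recent proposals add further ancillas or adaptive circuits \cite{Corlett,Byrne}. The best that any such method can do is governed by a regularized channel relative entropy \cite{WangWilde,FFRS,LHT}, which is an optimization over arbitrarily many entangled probes. Salzmann \emph{et al.} \cite{Salzmann} extended this characterization to continuous time, as a supremum over memories of unbounded size. Xu and Fang \cite{XuFang} showed that the regularized value is generically not reached at any finite block length, and gave algorithms that approximate it. It is known exactly for a dephasing oscillator of unlimited energy, where the problem becomes classical \cite{HLW}. For a dephasing two-level probe, the related problem of estimating a small frequency shift is solved \cite{Huelga,DKG,ZhouJiang}, but we know of no exact rate for deciding between two given frequencies. In this paper we compute that rate and construct a measurement that attains it.

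We use the Hamiltonian of Ref.~\cite{TLO} with the qubit tunneling switched off during readout, and we take the flux noise $f(t)$ to be white and Gaussian. With $\hbar=1$,
\begin{equation}\label{H}
{\cal H}=\frac{\epsilon_0}{2}\sigma_z^q+\frac{\omega_a}{2}\sigma_z^a+\frac{\omega_\Delta}{2}\sigma_z^q\sigma_z^a+f(t)\sigma_z^a ,
\qquad \langle f(t)f(t')\rangle=\kappa\,\delta(t-t').
\end{equation}
Let $\sigma_z^q=s=\pm1$. A \emph{slot} is a free evolution of length $\tau$. It preserves the populations of the ancilla and multiplies its coherence by $ve^{-i(\omega_a+s\omega_\Delta)\tau}$, where $v=e^{-2\kappa\tau}$. Between slots, a protocol may apply any instantaneous operation or measurement to the ancilla and to a noiseless memory of any finite size. It may also stop and announce a value of $s$. It does not drive the qubit.

Let $T(\varepsilon)$ be the least mean duration of a protocol whose error is at most $\varepsilon$, both taken for the worse value of $s$. Put $b=(1-v)/(1+v)=\tanh\kappa\tau$ and $S=\sin^2\omega_\Delta\tau$, and assume $S>0$. Our main result is that, as $\varepsilon\to0$,
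\begin{equation}\label{main}
T(\varepsilon)=[1+o(1)]\,\frac{\ln(1/\varepsilon)}{\Gamma_\tau},\qquad
\Gamma_\tau=\frac{(1-b)S}{\tau}\int_b^1\frac{dx}{b+\sqrt{b^2+S(1-x^2)(x^2-b^2)}} .
\end{equation}
If the slot lengths may be chosen freely and adaptively, $\Gamma_\tau$ is replaced by
\begin{equation}\label{Gamma}
\Gamma=\sup_\tau\Gamma_\tau=\lim_{\tau\to0}\Gamma_\tau
=\int_0^1\frac{\omega_\Delta^2\,dx}{\kappa+\sqrt{\kappa^2+\omega_\Delta^2x^2(1-x^2)}} .
\end{equation}

To see what has to be improved, we first analyze repeated Ramsey rounds. In each round a freshly prepared ancilla precesses for one slot, and $\omega_\Delta\tau=\pi/2$ gives the usual controlled-not transfer. The two possible outputs have Bloch vectors of a common length $r$. For a pure input $r\ge v$, and the relative entropy $D(\rho\|\rho')=\tr\rho(\ln\rho-\ln\rho')$ of the outputs is
\[
\frac{2Sv^2}{1-v^2}\,\frac{(1-r^2)\artanh r}{r}.
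\]
This decreases with $r$, so an equatorial input is best. A reference system does not help, as we show below. One round therefore yields at most $d_1=Sv\ln(1/b)$. Even if the outputs are stored and measured jointly, the rate of repeated rounds is at most
\begin{equation}\label{Ramsey}
\Gamma_R=\max_\tau\;\frac{\sin^2\omega_\Delta\tau}{\tau}\,e^{-2\kappa\tau}\ln\coth\kappa\tau .
\end{equation}
On the other side, the standard classical-simulation argument \cite{DKG,HLW} hands the observer the noisy frequency $s\omega_\Delta/2+f(t)$ itself. This gives the upper bound $\omega_\Delta^2/2\kappa$, which for weak noise exceeds $\Gamma_R$ by an unbounded factor.

The idea of our scheme is to guess $s$ quickly and then confirm the guess with an entangled probe. A correct guess only has to pass with probability close to one, while a wrong guess must fail except with exponentially small probability. The second requirement is sensitive to components of the probe that carry almost no weight. We therefore keep the Ramsey product state nearly intact and add a small uniform superposition of all Dicke states.

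It costs nothing to treat a more general pair of channels. Let $|\pm\rangle$ be the eigenstates of $\sigma_x$. Let ${\cal E}_1$ and ${\cal E}_2$ be qubit dephasing channels, which preserve populations and take $|+\rangle$ to
\[
\rho_1=\tfrac12[1+u(\sigma_x\cos\phi+\sigma_y\sin\phi)],\qquad \rho_2=\tfrac12(1+v\sigma_x),\qquad 0<u,v<1 .
\]
In the readout, ${\cal E}_1$ belongs to the guessed value of $s$ and ${\cal E}_2$ to the other value. Up to a known rotation, we then have $u=v$ and $\phi=\pm2\omega_\Delta\tau$. With $b=(1-v)/(1+v)$ and $S=\sin^2(\phi/2)$, define
\begin{align}
&X=1-x^2,\qquad Y=x^2-b^2,\qquad Z=1-b^2,\nonumber\\
&B=x[(1+u)X+(1-u)Y],\qquad C=u^2x^2-uZ(1-S),\nonumber\\
&\Delta=B^2+4XYC=Z[(1-u)^2Zx^2+4uX(b^2+SY)].\label{BC}
\end{align}
Both $B$ and $\Delta$ are positive on $[b,1]$. The regularized relative entropy is $D^{\rm reg}=\sup_m d_m/m$, where $d_m$ is the largest relative entropy between the outputs of ${\cal E}_1^{\otimes m}$ and ${\cal E}_2^{\otimes m}$ for a common input with a reference system. We shall prove that $D^{\rm reg}={\cal R}$, where
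\begin{equation}\label{R}
{\cal R}=-\frac{1+u}{2}\ln(1-v)-\frac{1-u}{2}\ln(1+v)+\int_b^1\frac{\sqrt\Delta-B}{2XY}\,dx .
\end{equation}
For $u=v$ we have $\Delta=4(1-b)^2(b^2+SXY)$. If also $S=0$, the channels coincide and ${\cal R}$ must vanish. Subtracting this case from Eq.~(\ref{R}) gives ${\cal R}=\tau\Gamma_\tau$.

We regard $N$ slots as $N$ spins, with total spin components $J_x,J_y,J_z$ and with $w=N/2-J_z$ spins down. Any pure input with a reference has the form $\sum_z\sqrt{p(z)}\,|z\rangle|r_z\rangle$ in the $\sigma_z$ basis. A unitary on the reference, controlled by $z$, commutes with both channels and removes the vectors $|r_z\rangle$. Only $p(z)$ matters, and the two outputs are
\begin{equation}\label{out}
Q^{1/2}R_jQ^{1/2},\qquad R_j=\rho_j^{\otimes N},\qquad Q={\rm diag}\,[2^Np(z)] .
\end{equation}
The uniform superposition of the Dicke states $|D_w\rangle$ corresponds to $Q=W$, where
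\[
W_w=\frac{2^N}{(N+1)\binom Nw},\qquad\text{and we write}\quad A=W^{1/2}R_2W^{1/2}.
\]
By Stirling's formula, $W^{-1}=O(N^{1/2})$ everywhere, and $W=O(N^{-1/2})$ in any range $|J_z|=O(\sqrt N)$. The total spin takes the values $n/2$ with $n=N-2k$, and the sector with a given $k$ has dimension at most $(N+1)\binom Nk$. Such decompositions are standard for dephased symmetric probes \cite{Calsamiglia}.

The calculation rests on the spectrum of $A$. We find it from a simpler commuting operator, following the method of Slepian and Pollak for band limiting \cite{Slepian} and its algebraic version \cite{GVZ}. With $\alpha=v+1/v$ and $E=J_z-iJ_y$, the operator we need has three equivalent forms:
\begin{align}
M&=NJ_x+(\alpha J_z-2iJ_y)J_z\label{M1}\\
&=J_-(N/2+J_z)+J_+(N/2-J_z)+\alpha J_z^2\label{M2}\\
&=(N+1)J_x+\frac{E^2+b^2E^{\dagger2}}{Z}+\frac{1+b^2}{2Z}(EE^\dagger+E^\dagger E).\label{M3}
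\end{align}
In Eq.~(\ref{M2}), the step $w\to w+1$ carries the factor $N-w$ and the reverse step carries $w+1$. Since $W_{w+1}(N-w)=W_w(w+1)$, the product $WM$ is Hermitian, and so is
\[
L=W^{1/2}MW^{-1/2}=W^{-1/2}M^\dagger W^{1/2}.
\]
The operator $E$ raises $J_x$ by one, so $R_2^{-1}ER_2=bE$. Equation~(\ref{M3}) then gives $MR_2=R_2M^\dagger$. Hence $LA=W^{1/2}MR_2W^{1/2}$ is Hermitian, and $L$ commutes with $A$. Both operators also commute with the total spin.

Put $q=(1-u)/2$, $\ell_0=\frac12N^2u\cos\phi$ and $H=-q\ln q-(1-q)\ln(1-q)$. Let $\Pi$ project onto the states whose $k$ and whose eigenvalue $\ell$ of $L$ satisfy
\begin{equation}\label{window}
|k-qN|\le N^{7/8},\qquad|\ell-\ell_0|\le N^{15/8}.
\end{equation}
We now show that, uniformly within this window, every eigenvalue of $A$ is
\begin{equation}\label{lambda}
\lambda=e^{-N[H+{\cal R}+o(1)]}.
\end{equation}

A spin multiplet consists of $k$ singlets and a symmetric state of $n$ spins. We represent it by polynomials $y(x)$ of degree at most $n$, through $|+\rangle\to x$ and $|-\rangle\to1$. Then $J_x=x\partial_x-n/2$, $E=nx-x^2\partial_x$, $E^\dagger=\partial_x$, and
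\[
(R_2y)(x)=2^{-N}(1+v)^k(1-v)^{N-k}\,y(x/b).
\]
The state with $w=k+i$ is $(x+1)^{n-i}(x-1)^i$, so $(Wy)(1)=W_k\,y(1)$. If $W^{1/2}y$ is a joint eigenvector of $A$ and $L$, then $R_2Wy=\lambda y$ and $My=\ell y$. The first equation, evaluated at $x=b$, gives
\begin{equation}\label{ratio}
\lambda\,y(b)=\frac{(1+v)^k(1-v)^{N-k}}{(N+1)\binom Nk}\,y(1).
\end{equation}
By Eq.~(\ref{M3}), the second equation is $XYy''=NB_Ny'+N^2C_Ny$, with
\[
NB_N=x[(N+n)X+(N-n+2)Y],\qquad N^2C_N=n(n-1)x^2+nb^2-Z(\ell+nN/2).
\]
The indicial exponents at $x=1$ are $0$ and $-k$, so no nonzero polynomial solution vanishes there. We may therefore set $y(1)=1$, and $y$ is then real.

Within the window, the coefficients of $B_N$ and $C_N$ converge uniformly to those of $B$ and $C$. Let $\Delta_N=B_N^2+4XYC_N$. For large $N$, the function
\[
h=\frac{B_N-\sqrt{\Delta_N}}{2XY}=\frac{-2C_N}{B_N+\sqrt{\Delta_N}}
\]
and its derivative are uniformly bounded on $[b,1]$. Write $y'/y=N(h+\xi)$. The differential equation gives $\xi(1)=0$ and
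\[
\xi'=-h'+N\xi\left(\frac{\sqrt{\Delta_N}}{XY}-\xi\right).
\]
On $(b,1)$ the quotient $\sqrt{\Delta_N}/XY$ is at least some constant $c>0$. Choose a constant $K>2\max|h'|/c$. For large $N$, $\xi'$ has the same sign as $\xi$ wherever $|\xi|=K/N$. Thus $|\xi|$ cannot reach $K/N$ as $x$ decreases from $1$. It follows that $y$ has no zero on $[b,1]$ and that $\ln y(b)=-N\int_b^1h\,dx+O(1)$. Inserting this in Eq.~(\ref{ratio}) proves Eq.~(\ref{lambda}).

We also need to know that the output of ${\cal E}_1$ lies in the window. In sector $k$, the eigenvalues of $R_1$ are at most $q^k(1-q)^{N-k}$. The probability of that sector is therefore at most $N+1$ times a binomial probability \cite{KW}. By Hoeffding's inequality, the first condition in Eq.~(\ref{window}) fails with probability at most $2(N+1)e^{-2N^{3/4}}$. Let $\|\cdot\|$ be the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm. For every operator of the form $G=g(J_z)R_1^{1/2}$, we obtain
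\begin{equation}\label{conc}
\|(1-\Pi)G\|_2\le\|g\|\sqrt{2(N+1)}\,e^{-N^{3/4}}+N^{-15/8}\|(L-\ell_0)G\|_2 .
\end{equation}
In the product state $R_1$ we have $N\langle J_x\rangle=\ell_0$ and $\langle J_z\rangle=0$, and each spin component has variance at most $N/4$. Equation~(\ref{M1}) and its adjoint $M^\dagger=(N+2)J_x+(\alpha J_z+2iJ_y)J_z$ then give
\begin{equation}\label{mom}
\|(M-\ell_0)R_1^{1/2}\|_2=O(N^{3/2}),\qquad\|(M^\dagger-\ell_0)R_1^{1/2}\|_2=O(N^{3/2}).
\end{equation}

We can now describe the confirmation step. Set $\eta=N^{-1/16}$ and prepare $N$ memory qubits in the state
\begin{equation}\label{probe}
|\Psi\rangle\propto|+\rangle^{\otimes N}+\frac{\eta}{\sqrt{N+1}}\sum_{w=0}^N|D_w\rangle=(1+\eta W^{1/2})|+\rangle^{\otimes N}.
\end{equation}
The vector on the right has norm at least one, so omitting its normalization can only overestimate the errors. Swap each memory qubit into the ancilla for one slot, and undo the known rotation. Finally, measure the projector $P$ onto the range of $F^{-1}\Pi$, where $F=W^{-1/2}+\eta$. The guess is accepted if the outcome is $P=1$.

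If the guess is wrong, the output is $FAF$. Since $PF(1-\Pi)=0$ and $\Pi$ has rank at most $e^{N[H+o(1)]}$, Eq.~(\ref{lambda}) bounds the acceptance probability by
\begin{equation}\label{beta}
\tr PFAF\le\|F\|^2\tr\Pi A\le e^{-N[{\cal R}-o(1)]}.
\end{equation}
If the guess is right, the output is $VV^\dagger$ with $V=(1+\eta W^{1/2})R_1^{1/2}$. Take $G=W^{-1/2}R_1^{1/2}$, for which $(L-\ell_0)G=W^{-1/2}(M^\dagger-\ell_0)R_1^{1/2}$. Equations~(\ref{conc}) and (\ref{mom}) give $\|(1-\Pi)G\|_2=O(N^{-1/8})$. Next, $F^{-1}G=(1+\eta W^{1/2})^{-1}R_1^{1/2}$ and $\tr WR_1=1$, so $\|V-F^{-1}G\|_2\le2\eta$. Using $(1-P)F^{-1}\Pi=0$ and $\|F^{-1}\|\le1/\eta$, we find
\begin{equation}\label{alpha}
\|(1-P)V\|_2\le2\eta+\eta^{-1}\|(1-\Pi)G\|_2=O(N^{-1/16}).
\end{equation}
A right guess is thus rejected with probability $O(N^{-1/8})$. By data processing, Eqs.~(\ref{beta}) and (\ref{alpha}) imply $D^{\rm reg}\ge{\cal R}$.

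The full measurement uses the two-stage arrangement of Yamamoto and Itoh \cite{YI}. The guess is the majority result of about $\sqrt N$ Ramsey rounds, and it is right with probability tending to one. If the confirmation accepts it, we announce it. Otherwise we start again. Each attempt takes $N\tau[1+o(1)]$ and ends the measurement with probability tending to one. The mean duration is therefore $N\tau[1+o(1)]$, and the error is at most $e^{-N[{\cal R}-o(1)]}$. This attains Eq.~(\ref{main}) with $O(\ln(1/\varepsilon))$ memory qubits.

We next show that no other probe does better. Suppose that an input $p(z)$ to $m$ slots gives the relative entropy $d$. The flipped input $p(-z)$ gives the same value, because a spin flip combined with transposition leaves both $\rho_j$ unchanged. Use $N/2m$ copies of each of these two inputs, with $m$ fixed and $N\to\infty$. By the quantum Stein lemma \cite{HP}, some test accepts ${\cal E}_1$ with probability tending to one and accepts ${\cal E}_2$ with probability at most $e^{-N[d/m-o(1)]}$. These probabilities are unchanged if we permute the slots at random, keep the permutation in a reference system, and undo it afterwards. By Eq.~(\ref{out}), they are therefore reached by a test $0\le P\le1$ on an input whose $Q$ depends only on $w$. For this input, $J_z$ has mean zero and variance at most $mN/4$.

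Now let $F=(Q/W)^{1/2}$. Its square is $N+1$ times the probability of $w$, so $\|F\|^2\le N+1$. The output of ${\cal E}_2$ is again $FAF$. Let $\Theta(J_z)$ equal $1$ for $|J_z|\le2\sqrt{mN}$, vanish for $|J_z|\ge3\sqrt{mN}$, and be linear in between. Take $G=W^{1/2}\Theta R_1^{1/2}$. Then
\[
(L-\ell_0)G=W^{1/2}\big\{\Theta(M-\ell_0)+[M,\Theta]\big\}R_1^{1/2}.
\]
Equation~(\ref{M2}) shows that $\|[M,\Theta]\|=O(N^{3/2})$. Both terms in braces have their range in $|J_z|\le3\sqrt{mN}+1$, where $W^{1/2}=O(N^{-1/4})$. Equations~(\ref{conc}) and (\ref{mom}) then give $\|(1-\Pi)G\|_2=O(N^{-5/8})$. Chebyshev's inequality gives $\|Q^{1/2}(1-\Theta)R_1^{1/2}\|_2\le1/4$. Since $FG=Q^{1/2}\Theta R_1^{1/2}$, these estimates combine to
\[
\|Q^{1/2}R_1^{1/2}-F\Pi G\|_2\le\tfrac14+O(N^{-1/8}).
\]
The test accepts ${\cal E}_1$ almost surely in the limit, so $\|P^{1/2}F\Pi G\|_2\ge1/2$ for large $N$. On the other hand, the bound on $R_1$ in each sector and Eq.~(\ref{lambda}) imply
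\[
\Pi GG^\dagger\Pi\le e^{-N[H-o(1)]}\,\Pi\le e^{N[{\cal R}+o(1)]}A .
\]
Hence $\tr PFAF\ge\frac14e^{-N[{\cal R}+o(1)]}$. This forces $d/m\le{\cal R}$ and completes the proof that $D^{\rm reg}={\cal R}$.

To include feedback and stopping, we follow Refs.~\cite{LHT,Salzmann} and use the chain rule of Ref.~\cite{FFRS}. It states that, for any two states $\varrho,\varrho'$ of the ancilla and a finite memory,
\[
D\big({\cal E}_1(\varrho)\|{\cal E}_2(\varrho')\big)\le D(\varrho\|\varrho')+D^{\rm reg}.
\]
Keep a classical record of whether the protocol has stopped and of its answer, and apply the chain rule to each branch that is still running. A slot then raises the relative entropy between the two possible detector states by at most ${\cal R}$ times the probability that the slot is used. Control operations cannot raise it. For a mean duration $T$, the total is at most ${\cal R}T/\tau$. The final answers alone have relative entropy at least $(1-\varepsilon)\ln(1/\varepsilon)-\ln2$. Therefore, for every $\varepsilon<1/2$,
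\begin{equation}\label{lower}
T(\varepsilon)\ge\frac{(1-\varepsilon)\ln(1/\varepsilon)-\ln2}{\Gamma_\tau},
\end{equation}
which completes the proof of Eq.~(\ref{main}).

A slot of length $\tau$ is a sequence of $j$ slots of length $\tau/j$, so the chain rule also gives $\Gamma_\tau\le\Gamma_{\tau/j}$. As $\tau\to0$, we have $b/\tau\to\kappa$ and $S/\tau^2\to\omega_\Delta^2$, and dominated convergence yields Eq.~(\ref{Gamma}). Any slot thus contributes at most $\Gamma$ times its length. Equation~(\ref{lower}) consequently holds with $\Gamma$ for adaptively chosen lengths. It also holds for continuous drives of the ancilla, such as selective pulses, since these are limits of rapid pulse sequences.

The scheme is faster than repeated Ramsey rounds for all $\omega_\Delta$ and $\kappa$. At fixed $b$, the ratio ${\cal R}/S$ is strictly decreasing in $S$, while $d_1/S$ is constant. Since ${\cal R}\ge d_1$ at $S=1$, we have ${\cal R}>d_1$ for $0<S<1$. The maximum in Eq.~(\ref{Ramsey}) lies in this range, because at $S=1$ the sine is stationary and the remaining factor has negative slope. Hence $\Gamma>\Gamma_R$. The limiting forms are
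\begin{align}
\kappa\ll\omega_\Delta:&\quad\Gamma\simeq\omega_\Delta\Big(\ln\frac{4\omega_\Delta}{\kappa}-1\Big),&\Gamma_R&\sim0.725\,\omega_\Delta\ln\frac{\omega_\Delta}{\kappa},\\
\kappa\gg\omega_\Delta:&\quad\Gamma\simeq\frac{\omega_\Delta^2}{2\kappa},&\Gamma_R&\sim0.2175\,\frac{\omega_\Delta^2}{\kappa}.
\end{align}
The two constants are the maxima of $\sin^2x/x$ and of $v\ln(1/v)\artanh v$. For weak noise, the gain tends to $1.38$ over the best Ramsey rounds and to $\pi/2$ over repeated controlled-not transfers. For strong noise it tends to $2.3$, the counterpart of the known constant gain in frequency estimation \cite{Huelga,DKG,ZhouJiang}. As an illustration, take $\omega_\Delta/2\pi=3$~GHz from Ref.~\cite{TLO}, and set $1/2\kappa$ to the shortest decoherence time estimated there, $0.1\,\mu$s. Then $\Gamma\approx8.6\,\omega_\Delta$. The best Ramsey rounds give $5.9\,\omega_\Delta$, controlled-not transfers give $5.0\,\omega_\Delta$, and the classical-simulation bound is about $1900\,\omega_\Delta$.

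Several conditions must be kept in mind when applying this limit. First, the memory and its gates are ideal, and the swaps must be fast compared with $\tau$. This is easier for weak couplings than for the value just quoted. If $N$ ancillas with independent noise couple to the qubit at once, the confirmation takes one slot and needs no swaps. Second, the qubit tunneling must be turned off during readout, for instance with a tunable junction \cite{Paauw}. Qubit relaxation and colored noise are outside the model. Third, Eq.~(\ref{lower}) holds at finite $\varepsilon$, but we have shown that it is attained only as $\varepsilon\to0$. The corrections in our proof decay slowly, and we claim no gain for a small memory. We have also not determined the best error exponent when the duration is fixed and no second attempt is allowed.

The scheme keeps the protection that motivated Ref.~\cite{TLO}. While it is off, the ancilla rests in its ground state, where $f(t)$ contributes only a global phase. While it is on, Eq.~(\ref{H}) and all controls commute with $\sigma_z^q$, so the qubit populations are exactly conserved. Each outcome multiplies the qubit density matrix, entry by entry, by a positive semidefinite $2\times2$ matrix. The diagonal entries of this matrix are the probabilities of that outcome for the two values of $s$. One is at least $1-\varepsilon$ and the other is at most $\varepsilon$, so the off-diagonal entry has modulus at most $\sqrt\varepsilon$. The measurement therefore becomes an ideal projection as $\varepsilon\to0$.

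In conclusion, we have determined the exact rate at which a qubit can be measured through a dephasing ancilla, over all adaptive and error-corrected protocols on the detector. The optimal probe differs from a product state by a vanishing admixture of Dicke states, yet it shortens the measurement by a finite factor. Equation~(\ref{R}) also evaluates a regularized channel relative entropy in a case where independent probes are not optimal. Finding small circuits that capture most of this gain is a natural next step.

\end{document}
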